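\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\modd}{mod}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
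\newcommand{\Br}{\mathrm{Bar}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Lot}{\otimes^{\mathbf{L}}}

\begin{document}

\title[Automorphisms of $n$-Representation Finite Algebras]{Automorphisms of $n$-Representation Finite Algebras and the Fractional Calabi--Yau Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a connected $n$-representation finite algebra over an algebraically closed field of characteristic zero or, more generally, a connected twisted fractionally Calabi--Yau algebra of finite global dimension. We prove that the identity component of the outer automorphism group of $A$ is a torus, and that the centre of $A$ is the ground field.

We apply this to the question of Herschend and Iyama whether the twist can be removed. The answer is positive for all simply connected algebras, and in general the twist disappears on a Galois covering with free abelian group. In particular, the periodicity conjecture holds for trivial extensions of simply connected algebras in characteristic zero.
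\end{abstract}

\maketitle

{\let\thefootnote\relax\footnotetext{Keywords: $n$-representation finite algebras, fractionally Calabi--Yau algebras, outer automorphisms, periodic algebras, topological Hochschild homology. MSC 2020: 16G10, 16E35, 16E40, 16W20.}}

\tableofcontents

\section{Introduction}

In the higher Auslander--Reiten theory of O.~Iyama \cite{Iya07,Iya11}, the role of Dynkin quivers is played by the \emph{$n$-representation finite algebras}. These are the algebras of global dimension at most $n$ which have an $n$-cluster tilting module. Families of them were found in \cite{Iya11}, \cite{HI11}, \cite{IO11} and \cite{Vas19}. E.~Sen \cite{Sen23} showed that each such algebra produces infinitely many more, together with their higher Auslander algebras, by gluing shifted copies of its cluster tilting subcategory. A.~Chan, O.~Iyama and R.~Marczinzik \cite{CIM26} then studied the gluing of copies of an arbitrary algebra. They proved that one of its replicated algebras is higher Auslander exactly when the algebra belongs to the following class.

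\begin{definition}\label{def tfcy}
Let $A$ be a finite dimensional algebra of finite global dimension over a field $\K$, and let $D=\Hom_\K(-,\K)$. Then $A$ is \emph{twisted fractionally Calabi--Yau} if there are integers $\ell\geq1$ and $m$, and an automorphism $\phi$ of $A$, such that
\begin{align}\label{eq tfcy}
(DA)^{\Lot_A\ell}\cong{}_\phi A[m]
\end{align}
in the derived category of bimodules. We call $\phi$ the \emph{twist}. If one can take $\phi=\mathrm{id}$, then $A$ is \emph{fractionally Calabi--Yau}.
\end{definition}

M.~Herschend and O.~Iyama proved that connected $n$-representation finite algebras are twisted fractionally Calabi--Yau \cite[Theorem 1.1]{HI11}, and asked whether the twist is ever needed. Equivalently, does $\phi$ always have finite order in the outer automorphism group $\Out(A)$? By \cite{CDIM}, over a perfect field this is the periodicity conjecture of Erdmann and Skowro\'nski for trivial extension algebras. The answer is positive when $\Out(A)$ is finite, which led the authors of \cite{CDIM} to ask whether this group is always finite. For general self-injective algebras the periodicity conjecture has been disproved by H.~Enomoto \cite{Eno26}.

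Our aim is a structure theorem valid for the whole class. From now on $\K$ is algebraically closed of characteristic zero, and $\Out^0(A)$ is the identity component of the algebraic group $\Out(A)$. Our main result is the following.

\begin{theorem}\label{THM torus}
Let $A$ be a connected twisted fractionally Calabi--Yau algebra of finite global dimension, for instance a connected $n$-representation finite algebra. Then $\Out^0(A)$ is a torus. Equivalently, every nilpotent derivation of $A$ is inner. Moreover, the twist can be chosen diagonalizable.
\end{theorem}

There is no condition on the global dimension or on the relations, and the quiver is not assumed to be acyclic. Since an action of a torus is a grading, Theorem \ref{THM torus} says that all continuous symmetries of $A$ come from coverings. This answers the question of Herschend and Iyama for simply connected algebras.

\begin{theorem}\label{THM simply connected}
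Let $A$ be a basic connected algebra. Assume that $\pi_1(Q,I)$ has finite abelianization for every admissible presentation $A\cong\K Q/I$; this holds if $A$ is simply connected. Then the following conditions are equivalent:
\begin{enumerate}[label=\roman*)]
\item $A$ is twisted fractionally Calabi--Yau of finite global dimension;
\item $A$ is fractionally Calabi--Yau of finite global dimension;
\item all simple modules over the trivial extension $A\ltimes DA$ are periodic;
\item $A\ltimes DA$ is a periodic algebra.
\end{enumerate}
When they hold, $\Out(A)$ is finite and $\HH^1(A)=0$.
\end{theorem}

Simple connectedness by itself does not force $\HH^1(A)$ to vanish \cite{BL04}, so this case is not covered by the finiteness criterion of \cite{CDIM}. Without any assumption on fundamental groups, the twist can be removed on a covering.

\begin{theorem}\label{THM covering}
Let $A$ be as in Theorem \ref{THM torus} and let $r=\dim\HH^1(A)$. Then $A$ has a $\Z^r$-grading such that a positive power of the Serre functor of $D^b(\modd^{\Z^r}A)$ is isomorphic to a shift. Furthermore, $\Out^0(A)$ acts trivially on $\HH^*(A)$.
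\end{theorem}

We do not settle the question of Herschend and Iyama in full. When $r>0$ it becomes the question whether a certain point of an $r$-dimensional torus is torsion, and our method does not decide this; see Remark \ref{rem left}.

The proof of Theorem \ref{THM torus} uses the next result. It would be immediate if the quiver of $A$ were known to be acyclic.

\begin{theorem}\label{THM centre}
Let $A$ be as in Theorem \ref{THM torus}. Then the centre of $A$ is $\K$.
\end{theorem}

Theorem \ref{THM torus} is modelled on the classical fact that a nonzero holomorphic vector field on a compact K\"ahler Calabi--Yau manifold has no zeros, and on the degeneration theorem of Carrell and Lieberman \cite{CL73}. We argue by reduction modulo $p$, in the tradition of Deligne--Illusie \cite{DI87} and Kaledin \cite{Kal08}. Pink and Roessler \cite{PR04} applied that method to cohomology jump loci. We use the form it takes in topological Hochschild homology, due to Mathew \cite{Mat20} and, with coefficients, to Lawson \cite{Law21}, following Lipshitz and Treumann \cite{LT16}.

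The argument runs as follows. A nilpotent derivation which is not inner makes a family of Hochschild homology groups over $\K[x]$ jump at $x=0$. Modulo $p$, the Frobenius map turns this jump into torsion of length at least $p$ in the Tate cohomology of a $p$-fold cyclic tensor power. The new step is to deduce from \eqref{eq tfcy} that this Tate cohomology is computed by matrices whose size and degree in $x$ do not grow with $p$.

Section \ref{section prelim} collects the tools. Theorem \ref{THM centre} is proved in Section \ref{section frobenius}, Theorem \ref{THM torus} in Sections \ref{section B} and \ref{section torus}, and the two applications in Section \ref{section coverings}. We close with examples in Section \ref{section examples}.

\section{Preliminaries}\label{section prelim}

Unless stated otherwise, $A$ is as in Theorem \ref{THM torus}, and $\ell,m,\phi$ are as in \eqref{eq tfcy}. Modules are right modules and complexes are graded homologically. The \emph{width} of a complex is the difference between the highest and the lowest degree in which it has homology. The bimodule ${}_\phi A$ is free as a right module on a generator $\gamma$ with $a\gamma=\gamma\phi(a)$.

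In characteristic zero the Lie algebra of $\Aut(A)$ is $\Der(A)$, and that of $\Out(A)$ is $\HH^1(A)$. We have ${}_\psi(DA)_\psi\cong DA$ for every $\psi\in\Aut(A)$. Hence \eqref{eq tfcy} shows that the class of $\phi$ is central in $\Out(A)$.

\subsection{Hochschild Homology and Cyclic Powers}\label{subsection cyclic}
Let $B$ be a dg algebra which is free of finite rank over a commutative ring $\Lambda$, with enveloping algebra $B^e$. It is \emph{smooth} if $B$ is a perfect $B^e$-module. In that case every dg bimodule which is perfect over $\Lambda$ is perfect over $B^e$; see \cite[Section 2]{EL}. We write $\HH(B,M)=M\Lot_{B^e}B$, and $\HH_*(B,M)$ for its total homology. For a finite dimensional $A$-bimodule $N$ we have
\begin{align}\label{eq duality}
\HH_i(A,DN)\cong D\HH^i(A,N).
\end{align}

Let $p$ be a prime. The \emph{cyclic power} of $M$ is
\begin{align*}
\Cyc(B,M)=\HH(B,M^{\Lot_Bp}),
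\end{align*}
on which the cyclic group $C_p$ acts by rotating the factors. It is represented by $P^{\otimes_Bp}\otimes_{B^e}B$ for any K-projective bimodule resolution $P$ of $M$.

We need one explicit model. Let $E\subset B$ be spanned by orthogonal idempotent cycles of degree zero with sum $1$. Assume that $\bar B=B/E$ and $M$ are finitely generated projective over $\Lambda$. The normalized bar resolution $\Br$ of $B$ is the union of the subcomplexes
\begin{align*}
\Br_s=\bigoplus_{j\leq s}B\otimes_E\bar B[1]^{\otimes_Ej}\otimes_EB .
\end{align*}
Taking $P=\Br\otimes_BM\otimes_B\Br$ and contracting one copy of $\Br$ in each factor, we see that $\Cyc(B,M)$ is represented by the complex spanned by the cyclic words
\begin{align}\label{eq words}
w_0w_1\cdots w_{p-1},\qquad w_i=m_i[b_{i1}|\cdots|b_{ij_i}],\qquad m_i\in M,\quad b_{ij}\in\bar B,
\end{align}
where all tensor products are over $E$. The differential is the sum of the internal differential and the signed products of adjacent letters, other than two letters from $M$. The generator $\rho$ of $C_p$ moves each $w_i$ to the next position, with the Koszul sign.

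For a complex $X$ with an action of $C_p$ we write $X^{tC_p}$ for the Tate construction and $\widehat H(X)$ for its homology in degree zero.

\subsection{Reduction Modulo $p$}\label{subsection reduction}
Finitely many finite dimensional complexes, algebras, modules and maps over $\K$ have forms over a finitely generated subring $R\subset\K$. After enlarging $R$, we may assume that these forms are free over $R$, that projective modules and quasi-isomorphisms remain so, and that finitely many given perfect complexes have free homology. We may also assume that $R$ is smooth over $\Z$. We call such a choice a \emph{model}.

Every model will contain $A$, $\phi^{\pm1}$, a finite projective bimodule resolution of $A$, and the isomorphism \eqref{eq tfcy}. In particular $A_R$ is smooth over $R$. For each large prime $p$ there is a homomorphism $R\to k=\overline{\mathbb F}_p$, and it lifts to the Witt vectors $W_2(k)$ because $R$ is smooth over $\Z$. A subscript $k$ denotes base change. A quantity is called \emph{bounded} if it has a bound independent of $p$ and of $R\to k$.

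\begin{lemma}\label{lemma width}
The width of $\Cyc(A_k,DA_k)$ is bounded.
\end{lemma}
\begin{proof}
Write $p=q\ell+j$ with $0\leq j<\ell$. Then
\begin{align}\label{eq power}
(DA_k)^{\Lot p}\cong({}_\phi A_k)^{\otimes q}\otimes_{A_k}(DA_k)^{\Lot j}[qm].
\end{align}
This has bounded width, and $A_k$ has a projective bimodule resolution of bounded length.
\end{proof}

\subsection{Topological Hochschild Homology}
Let $k=\overline{\mathbb F}_p$ with $p$ odd. A \emph{pair} $(B,M)$ consists of an associative ring spectrum and a bimodule over it. We use the following known facts.

\begin{enumerate}[label=(T\arabic*)]
\item The functor $(B,M)\mapsto\THH(B,M)$ is symmetric monoidal and is invariant under cyclic permutation of tensor products of bimodules. For a dg pair over $k$ we have $\THH(B,M)\otimes_{\THH(k)}k\simeq\HH(B,M)$. Applying the Tate diagonal degreewise to the cyclic bar construction gives the Frobenius map
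\begin{align*}
\varphi\colon\THH(B,M)\longrightarrow\THH(B,M^{\otimes_Bp})^{tC_p}.
\end{align*}
It is natural in the pair and, like the Tate diagonal, lax symmetric monoidal. See \cite[III.1--III.3]{NS18}, and \cite{Law21}, \cite{KMN23} for coefficients.
\item We have $\pi_*\THH(k)=k[\sigma]$ with $\sigma$ in degree $2$. The map $\varphi\colon\THH(k)\to\THH(k)^{tC_p}$ is the Frobenius of $k$ in degree zero, and it sends $\sigma$ to a unit. See \cite[IV.4]{NS18} and \cite[Section 2]{Mat20}.
\item The map of commutative ring spectra
\begin{align*}
\THH(W_2(k))\longrightarrow\tau_{\leq2p-2}\THH(k)
\end{align*}
factors through $k$ \cite[Section 3]{Mat20}.
\end{enumerate}

\section{The Frobenius Map and the Centre}\label{section frobenius}

Let $\Lambda$ be $k$ or $k[x]$, and let $\Fr\colon\Lambda\to\Lambda$ be the $p$-th power map. Let $B$ be a finite dimensional dg algebra over $k$ and let $\cM$ be a perfect $B^e\otimes\Lambda$-module. We put
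\begin{align*}
V(\cM)=(\pi_0\oplus\pi_1)\bigl(\THH(B,\cM)[\sigma^{-1}]\bigr).
\end{align*}
For $\Lambda=k$ the next proposition is essentially contained in \cite{Law21}. We give the proof because we need the parameter $x$.

\begin{proposition}\label{prop cartier}
The $\Lambda$-module $V(\cM)$ is finitely generated, and there is an isomorphism of $\Lambda$-modules
\begin{align*}
\Fr^*V(\cM)\cong\widehat H\bigl(\Cyc(B\otimes\Lambda,\cM)\bigr),
\end{align*}
natural in $(B,\cM)$. Here the cyclic power is formed over $\Lambda$.
\end{proposition}
\begin{proof}
The pair $(k,\Lambda)$ is a commutative algebra in the category of pairs, and $(B,\cM)$ is a module over it. Put $\Theta=\THH(k,\Lambda)$, so that $\pi_*\Theta=\Lambda[\sigma]$. Compose $\varphi$ with the canonical map from the topological cyclic power to the cyclic power over $\Lambda$. By (T1) we obtain a ring map $\Theta\to\Lambda^{tC_p}$ and a natural map
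\begin{align*}
\Phi\colon\THH(B,\cM)\otimes_\Theta\Lambda^{tC_p}\longrightarrow\Cyc(B\otimes\Lambda,\cM)^{tC_p}.
\end{align*}
The ring map sends $x$ to $x^p$. So by (T2) it is $\Fr$ in degree zero, and it inverts $\sigma$.

The source of $\Phi$ is exact in $\cM$, and so is the target. Indeed, a two-step filtration of $\cM$ induces a finite filtration of its cyclic power. The two extreme quotients are the cyclic powers of the two pieces. All other quotients are induced from the trivial group, so their Tate constructions vanish. Therefore, to show that $\Phi$ is an equivalence and that $\THH(B,\cM)$ is perfect over $\Theta$, it suffices to treat $\cM=B\otimes B\otimes\Lambda$.

Let $U$ be the complex $B\otimes1\subset B\otimes B$. By cyclic invariance, the map of pairs $(k,U\otimes\Lambda)\to(B,\cM)$ induces an equivalence on $\THH$. It also induces an equivalence on cyclic powers, both of which are $U^{\otimes p}\otimes\Lambda$. So we may take $B=k$ and $\cM=U\otimes\Lambda$. By exactness we may then take $U=k$, and in that case $\Phi$ is the identity.

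Finally, $\pi_*\Lambda^{tC_p}$ is free of rank one over $\Lambda$ in each degree, and $\Fr$ is flat. Hence $\pi_*\Lambda^{tC_p}$ is flat over $\Lambda[\sigma]$, and $\pi_0$ of the source of $\Phi$ is $\Fr^*V(\cM)$.
\end{proof}

The following is Mathew's degeneration argument \cite[Section 3]{Mat20}, applied with coefficients.

\begin{proposition}\label{prop degeneration}
Let $\Lambda=k$ and let $M$ be a perfect $B^e$-module.
\begin{enumerate}[label=\arabic*)]
\item We have $\dim V(M)\leq\dim\HH_*(B,M)$.
\item Suppose that $(B,M)$ lifts to $W_2(k)$ and that $\HH(B,M)$ has width less than $2p$. Then $V(M)$ has a natural finite filtration with associated graded space $\HH_*(B,M)$.
\end{enumerate}
\end{proposition}
\begin{proof}
As $k[\sigma]$ is a graded principal ideal domain, the perfect module $\THH(B,M)$ is a finite sum of shifts of $\THH(k)$ and of modules $\THH(k)/\sigma^j$ with $j\geq1$. A free summand contributes one dimension to each of $V(M)$ and $\HH_*(B,M)$. A summand $\THH(k)/\sigma^j$ contributes nothing to $V(M)$, and contributes to $\HH_*(B,M)$ in two degrees which differ by $2j+1$. This proves 1).

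In the situation of 2) every such $j$ is less than $p$. By monoidality, $\THH(B,M)$ is extended from a module over $\THH(W_2(k))$. By (T3), its extension to $\tau_{\leq2p-2}\THH(k)$ is extended from $k$, so its homotopy is free over $k[\sigma]/(\sigma^p)$. A summand $\THH(k)/\sigma^j$ would give a direct summand $k[\sigma]/(\sigma^j)$ of this free module, which is impossible. Thus $\pi_*\THH(B,M)$ is free over $k[\sigma]$, with quotient $\HH_*(B,M)$ modulo $\sigma$. The subspaces $\sigma^{-i}\pi_{2i}$ and $\sigma^{-i}\pi_{2i+1}$ of $V(M)$ give the filtration.
\end{proof}

For a graph $\Gamma$, let $\cC(\Gamma)$ be the complex over $k$ whose basis in degree $j$ consists of the sets of $j$ pairwise disjoint edges. The differential is the alternating sum of the deletions of one edge, and the empty set spans $\cC(\Gamma)_0$. The homology of this complex for paths and cycles is well known \cite{Koz99}.

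\begin{lemma}\label{lemma matching}
If $\Gamma$ is a cycle with $p$ vertices, then $H_j\cC(\Gamma)=0$ for $j<\lfloor p/3\rfloor$.
\end{lemma}
\begin{proof}
Let $\cC^v$ be the complex of a path with $v$ vertices. For $v\geq3$, the sets avoiding the second edge span an acyclic subcomplex, because the first edge can be added to them freely. The quotient is $\cC^{v-3}[1]$. Hence $\cC^v$ has no homology below degree $\lfloor v/3\rfloor$. In the cycle, the sets avoiding a fixed edge span $\cC^p$, and the quotient is $\cC^{p-2}[1]$.
\end{proof}

We are ready for Theorem \ref{THM centre}.

\begin{theorem}\label{thm centre body}
The centre $Z(A)$ is equal to $\K$.
\end{theorem}
\begin{proof}
The algebra $Z(A)$ is local. If it is not $\K$, it contains an element $z\neq0$ with $z^2=0$. Choose a model in which $z$ is part of a basis of $A_R$, and work over $k$ for a large prime $p$.

Let $f$ be multiplication by $z$ on $DA_k$. Regard $z$ as an endomorphism of the bimodule $A_k$. Its left and right actions on $DA_k$ agree, so $f=z\otimes\mathrm{id}=\mathrm{id}\otimes z$. Hence $f\Lot f=\mathrm{id}\otimes z^2\otimes\mathrm{id}=0$. Lift $f$ to a projective bimodule resolution $P$ of $DA_k$, and choose a null-homotopy $\eta$ of $f\otimes f$ on $P\otimes_{A_k}P$.

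Let $X=P^{\otimes p}\otimes_{A_k^e}A_k$, and place its $p$ factors on the vertices of a cycle $\Gamma$. A set of disjoint edges defines an operator on $X$: apply $\eta$ to the two factors on each of these edges, and $f$ to each remaining factor. By the Leibniz rule this gives a $C_p$-equivariant chain map $\cC(\Gamma)\otimes X\to X$. The empty set acts as $f^{\otimes p}$, so $f^{\otimes p}$ factors equivariantly as
\begin{align*}
X\longrightarrow\cC(\Gamma)\otimes X\longrightarrow X .
\end{align*}
By Lemmas \ref{lemma width} and \ref{lemma matching}, for large $p$ all homology of the middle term lies strictly above the homology of $X$. So the second map is zero in the derived category of $kC_p$, and $f^{\otimes p}$ vanishes on $\widehat H(X)$.

By Propositions \ref{prop cartier} and \ref{prop degeneration}, $f$ vanishes on $V(DA_k)$ and hence on $\HH_0(A_k,DA_k)=DZ(A_k)$. But there it is dual to multiplication by $z\neq0$, a contradiction.
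\end{proof}

\section{The DG Algebra $B$ and Its Cyclic Powers}\label{section B}

In this section $\xi$ is a nilpotent derivation of $A$ which commutes with $\phi$. A \emph{$\xi$-complex} is a bounded complex of finite dimensional bimodules with a nilpotent $\K$-linear chain map, again written $\xi$, which satisfies the Leibniz rule on both sides. The bimodule $DA$ is a $\xi$-complex with operator $f\mapsto-f\circ\xi$. Tensor products of $\xi$-complexes are $\xi$-complexes.

\subsection{Construction}
We first represent \eqref{eq tfcy} by an invariant cycle.

\begin{lemma}\label{lemma invariant cycle}
There is a $\xi$-complex $P$ which is quasi-isomorphic to $DA$ and whose terms are projective right modules, together with a cycle $c\in P^{\otimes_A\ell}$ of degree $m$, such that $\xi c=0$ and $a\mapsto ca$ is a quasi-isomorphism $A[m]\to P^{\otimes_A\ell}$.
\end{lemma}
\begin{proof}
Take the bar resolution of the right module $DA$, with terms $DA\otimes A^{\otimes j}\otimes A$, and truncate it at a syzygy which is projective as a right module. This is a $\xi$-complex $P'$. The homology of $P'^{\otimes\ell}$ is ${}_\phi A$ in degree $m$.

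Write $\xi\gamma=\gamma z$ for the generator $\gamma$ of this homology. Applying $\xi$ to $a\gamma=\gamma\phi(a)$ gives
\begin{align*}
\phi(\xi a)+\phi(a)z=z\phi(a)+\xi(\phi a).
\end{align*}
Since $\xi$ commutes with $\phi$, the element $z$ is central. It is a scalar by Theorem \ref{thm centre body}, and it is zero because $\xi$ is nilpotent. So if the cycle $c'$ represents $\gamma$, then $\xi c'=dw$ for some $w$.

Choose $s$ with $\xi^s=0$ on $P'^{\otimes\ell}$. Let $J$ be the subcomplex of the de Rham complex of $\K[y]$ spanned by the $y^i$ with $i\leq s$ and the $y^idy$ with $i<s$. Here $dy$ has degree $-1$, and $\xi$ acts on $J$ as $\partial/\partial y$. The inclusion $\K\to J$ is a quasi-isomorphism. The element
\begin{align*}
c=\exp(-y\xi)\,c'-dy\,\exp(-y\xi)\,w\ \in\ J\otimes P'^{\otimes\ell}
\end{align*}
is a cycle which represents $\gamma$ and is killed by $\partial/\partial y\otimes1+1\otimes\xi$. Put $P=J\otimes P'$, and embed $J\otimes P'^{\otimes\ell}$ in $P^{\otimes\ell}$ using $1\in J$ in the remaining factors.
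\end{proof}

\begin{definition}\label{def B}
Let $G_i=P^{\otimes_Ai}$ for $0\leq i<\ell$, regarded as complexes of right modules, so that $G_0=A$. With $G=\bigoplus_iG_i$ we define
\begin{align*}
B=\End_A(G),\qquad M=\Hom_A(G,G\otimes_AP).
\end{align*}
Let $e_i\in B$ be the projection onto $G_i$, with indices in $\Z/\ell$, and let $E=\bigoplus_i\K e_i$. Let $c_i\in e_iMe_{i+1}$ be the identity $G_{i+1}=G_i\otimes_AP$ for $0\leq i<\ell-1$, and let $c_{\ell-1}$ be the map $a\mapsto ca$. We put $S=\bigoplus_i\K c_i$.
\end{definition}

Thus $B$ is a finite dimensional dg algebra and $M$ is a finite dimensional dg bimodule. Taking commutators with $\xi$ defines a nilpotent derivation of $B$ and a compatible nilpotent operator on $M$. They kill $E$ and $S$. Each $c_i$ is a homotopy equivalence up to shift, so multiplication is a quasi-isomorphism of right $B$-modules
\begin{align}\label{eq free}
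S\otimes_EB\longrightarrow M .
\end{align}

Let $u^x=\exp(x\xi)$, an automorphism of the pair $(B[x],M[x])$. Let $\cM$ be $M[x]$ with the right action twisted by $u^x$. For a scalar $a$, let $M_a$ be its fibre at $x=a$, and put
\begin{align*}
h(a)=\dim\HH_*(B,M_a).
\end{align*}

\begin{lemma}\label{lemma jump}
The dg algebra $B$ is smooth. If $\xi$ is not inner, then $h(a)<h(0)$ for some $a\in\K$.
\end{lemma}
\begin{proof}
We have $e_0Be_0=A$ and $Be_0=G$, and therefore $B\cong Be_0\Lot_Ae_0B$. Inserting a finite projective bimodule resolution of $A$ shows that $B$ is smooth. The same isomorphism gives $\HH(B,M_a)\cong\HH(A,e_0M_ae_0)$. The complex $e_0M_ae_0$ is quasi-isomorphic to $(DA)_{u^a}$. So by \eqref{eq duality}
\begin{align*}
h(a)=\dim\HH^*(A,{}_{u^a}A).
\end{align*}

The groups on the right are the cohomology groups of the fibres of a bounded complex $K$ of finitely generated free $\K[x]$-modules, and
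\begin{align*}
H^0(K)=\{v\in A[x]\mid u^x(b)\,v=vb\text{ for all }b\in A\}.
\end{align*}
Suppose that $h(0)$ is the minimum of $h$. Then $H^*(K)$ has no $x$-torsion, so $H^0(K)\to H^0(K/xK)=Z(A)$ is onto. Choose $v=1+xv_1+\cdots$ in $H^0(K)$. Comparing coefficients of $x$ gives $\xi(b)=v_1b-bv_1$, so $\xi$ is inner.
\end{proof}

We now fix a model containing $P$, $c$, $\xi$, the coefficients of $u^x$ and the quasi-isomorphism \eqref{eq free}. We choose it so that $E$ and $S$ are direct summands of $B$ and $M$ over $R$. The proof above shows that $B_R$ is smooth over $R$. Let $N$ be a bound for the degree of $u^x$ in $x$ on $B$ and on $M$.

\subsection{Counting Defects}
In this subsection we work over $k$ and omit the subscript. Let $X$ be the model \eqref{eq words} of $\Cyc(B,M)$. Call a letter of a word a \emph{defect} unless it is one of the $c_i$. Thus all letters from $\bar B$ are defects. Let $F_sX$ be the span of the words with at most $s$ defects.

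The $c_i$ are cycles, and multiplying a letter by an adjacent letter from $\bar B$ does not increase the number of defects. So $F_sX$ is a subcomplex. It is stable under $\rho$. The automorphism $u^x$, acting on all letters, preserves $F_sX[x]$. Since $u^x$ fixes the $c_i$,
\begin{align}\label{eq degree}
u^x\text{ has degree at most }sN\text{ in }x\text{ on }F_sX.
\end{align}
Although the words have at least $p$ letters, the next proposition shows that a bounded number of defects is enough to compute homology.

\begin{proposition}\label{prop defects}
The dimension of $H_*(X)$ and the width of $X$ are bounded. Moreover, there are integers $s_0<s_1<s_2<\cdots$, independent of $p$, such that the subcomplexes $Y_j=F_{s_j}X$ have the following properties.
\begin{enumerate}[label=\arabic*)]
\item The map $H_*(Y_0)\to H_*(X)$ is onto.
\item Every element of $Y_j$ which is a boundary in $X$ is a boundary in $Y_{j+1}$.
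\end{enumerate}
\end{proposition}
\begin{proof}
Consider the linear words
\begin{align*}
L=M\otimes_B\Br\otimes_BM\otimes_B\cdots\otimes_B\Br\otimes_BM,
\end{align*}
with $p$ copies of $M$, filtered by the number of defects. By \eqref{eq free}, $L$ is quasi-isomorphic to $S^{\otimes_Ep}\otimes_EB$. The space $S^{\otimes_Ep}$ has dimension $\ell$, and the degrees of its basis vectors differ by at most $|m|$. So the dimension of $H_*(L)$ and the width of $L$ are bounded.

The associated graded complex of $L$ is given by the same construction for the square-zero algebra $B'=E\oplus\bar B$ and its bimodule $M'=S\oplus M/S$. In both, the first summand has weight $0$ and the second has weight $1$. The map $S\otimes_EB'\to M'$ is the identity in weight $0$, and it is a quasi-isomorphism in weight $1$ by \eqref{eq free}. Hence the associated graded complex of $L$ is quasi-isomorphic, compatibly with weights, to $S^{\otimes_Ep}\otimes_EB'$. In particular it is acyclic in weights at least $2$. It follows that
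\begin{align}\label{eq one defect}
F_sL\longrightarrow L\text{ is a quasi-isomorphism for every }s\geq1 .
\end{align}

Now $X=L\otimes_{B^e}\Br$. Put $X^t=L\otimes_{B^e}\Br_t$, and note that $F_tX\subset X^t$. Filter $F_sX\cap X^t$ and $X^t$ by the length $j\leq t$ of the last bar. On the $j$-th quotient the inclusion becomes
\begin{align*}
F_{s-j}L\otimes_{E^e}\bar B[1]^{\otimes_Ej}\longrightarrow L\otimes_{E^e}\bar B[1]^{\otimes_Ej}.
\end{align*}
So \eqref{eq one defect} shows that
\begin{align}\label{eq compare}
F_sX\cap X^t\longrightarrow X^t\text{ is a quasi-isomorphism for }s>t .
\end{align}

Next we use smoothness. Over $R$, the K-projective bimodule $\Br$ is compact in the derived category. So there are an integer $t_0$, a chain map of bimodules $\alpha\colon\Br\to\Br_{t_0}$, and a homotopy $\beta$ with $1-\alpha=d\beta+\beta d$. Each $\Br_t$ is finitely generated, so $\beta(\Br_t)\subset\Br_{t'}$ for some $t'\geq\max(t,t_0)$. These data are defined over $R$. Hence $t_0$ and the function $t\mapsto t'$ do not depend on $p$.

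The maps $\alpha$ and $\beta$ act on $X$. They show first that $H_*(X^{t_0})\to H_*(X)$ is onto. Since $H_*(X^{t_0})$ is a subquotient of $\bigoplus_{j\leq t_0}H_*(L)\otimes\bar B[1]^{\otimes j}$ as a graded space, the dimension of $H_*(X)$ and the width of $X$ are bounded. Second, if $v\in X^t$ and $v=dy$ with $y\in X$, then $v=d(\alpha y+\beta v)$ is a boundary in $X^{t'}$.

Put $s_0=t_0+1$ and $s_{j+1}=s_j'+1$. Then 1) follows from \eqref{eq compare}. An element of $Y_j$ which is a boundary in $X$ lies in $X^{s_j}$, so it is a boundary in $X^{s_j'}$. By \eqref{eq compare} it is a boundary in $Y_{j+1}\cap X^{s_j'}$. This proves 2).
\end{proof}

\section{$\Out^0(A)$ is a Torus}\label{section torus}

We keep the notation of Section \ref{section B}. Let $\cX$ be the model \eqref{eq words} of $\Cyc(B_k[x],\cM_k)$, formed over $k[x]$.

\begin{lemma}\label{lemma untwist}
There is an isomorphism of complexes of $k[x]$-modules $\cX\cong X[x]$ under which the generator of $C_p$ acts as $g=u^x\rho$.
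\end{lemma}
\begin{proof}
The complexes $\cX$ and $X[x]$ are spanned by the same words. Their differentials differ only in that the product $m_ib_{i1}$ is replaced in $\cX$ by $m_iu^x(b_{i1})$. Define $\Psi\colon\cX\to X[x]$ by applying $u^{ix}$ to $m_i$ and $u^{(i+1)x}$ to each $b_{ij}$. As $u^{px}=1$ in characteristic $p$, this rule depends only on $i$ modulo $p$. So $\Psi$ is compatible with all products of adjacent letters, including the one which closes the cycle. Rotation raises every index $i$ by one, which gives $\Psi\rho=u^x\rho\Psi$.
\end{proof}

\begin{proposition}\label{prop bounded torsion}
The torsion submodule of the $k[x]$-module $\widehat H(\cX)$ is killed by a nonzero polynomial of bounded degree.
\end{proposition}
\begin{proof}
Let $H=H_*(X)$ and let $w$ be the width of $X$. We first choose a contraction of $X$ onto $H$ adapted to Proposition \ref{prop defects}. By 1) there is a graded linear map $\iota\colon H\to Y_0$ which picks representing cycles. Take a homogeneous basis of $dX$ compatible with the subspaces $dX\cap Y_j$. By 2) there is a linear section $\lambda\colon dX\to X$ of $d$, of degree one, with $\lambda(dX\cap Y_j)\subset Y_{j+1}$. For $v\in X$ put
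\begin{align*}
\pi(v)=[v-\lambda dv]\in H,\qquad\eta(v)=\lambda\bigl(v-\lambda dv-\iota\pi v\bigr).
\end{align*}
Then $\pi\iota=1$, $1-\iota\pi=d\eta+\eta d$ and $\eta(Y_j)\subset Y_{j+2}$.

By Lemma \ref{lemma untwist}, $\cX^{tC_p}$ is represented by the complex $X[x]((\theta))$ of graded Laurent series in a variable $\theta$ of degree $-1$. Its differential is $d+\delta$, where
\begin{align*}
\delta(v\theta^j)=
\begin{cases}
\pm(g-1)v\,\theta^{j+1},&\text{if $j$ is even},\\
\pm(1+g+\cdots+g^{p-1})v\,\theta^{j+1},&\text{if $j$ is odd}.
\end{cases}
\end{align*}
The operator $\delta$ raises the power of $\theta$, so the homological perturbation lemma \cite{Cra04} applies. It shows that this complex is homotopy equivalent over $k[x]$ to $H[x]((\theta))$ with the differential
\begin{align}\label{eq perturbed}
\sum_{i\geq0}(-1)^i\,\pi\delta(\eta\delta)^i\iota .
\end{align}
In each degree, $H[x]((\theta))$ is free over $k[x]$ of rank $\dim H$.

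The $i$-th term of \eqref{eq perturbed} raises the degree in $H$ by $i$, so it vanishes for $i>w$. In the remaining terms $\delta$ is applied at most $w+1$ times. Since $\delta$ preserves each $Y_j$, it is only applied to elements with coefficients in $Y_{2w}$. Every power $g^e=u^{ex}\rho^e$ has degree at most $s_{2w}N$ there, by \eqref{eq degree}. Therefore \eqref{eq perturbed} is given by square matrices of size $\dim H$ whose entries have degree at most $(w+1)s_{2w}N$.

The module $\widehat H(\cX)$ embeds in the cokernel of one of these matrices. By the Smith normal form, the torsion of that cokernel is killed by any nonzero minor of the largest possible size. Such a minor has degree at most $(w+1)s_{2w}N\dim H$, and this number is bounded.
\end{proof}

\begin{proposition}\label{prop inner}
Every nilpotent derivation $\xi$ of $A$ which commutes with $\phi$ is inner.
\end{proposition}
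\begin{proof}
Suppose not. By Lemma \ref{lemma jump} there is $a\in\K$ with $h(a)<h(0)$. Enlarge the model so that $a\in R$ and the Hochschild homology of $B_R$ with coefficients in $M_0$ and in $M_a$ is free. Then $h(0)$ and $h(a)$ keep their values over $k$.

Let $V=V(\cM_k)$, a finitely generated $k[x]$-module. For $b\in k$ the fibre $M_b$ is the cone of $x-b$ on $\cM_k$. Hence
\begin{align*}
\dim V(M_b)&=\dim\coker(x-b\,|\,V)+\dim\ker(x-b\,|\,V)\\
&=\rank V+2\dim\ker(x-b\,|\,V).
\end{align*}
For large $p$, Proposition \ref{prop degeneration} gives
\begin{align*}
\dim V(M_0)=h(0)>h(a)\geq\dim V(M_a)\geq\rank V .
\end{align*}
So $V$ has a direct summand $k[x]/(x^j)$ with $j\geq1$. By Proposition \ref{prop cartier}, $\widehat H(\cX)$ has the direct summand $k[x]/(x^{pj})$. For large $p$ this contradicts Proposition \ref{prop bounded torsion}.
\end{proof}

Theorem \ref{THM torus} now follows from the Jordan decomposition.

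\begin{theorem}\label{thm torus body}
The twist can be chosen diagonalizable, every nilpotent derivation of $A$ is inner, and $\Out^0(A)$ is a torus.
\end{theorem}
\begin{proof}
Let $\phi=\phi_s\phi_u$ be the Jordan decomposition in $\Aut(A)$. The derivation $\log\phi_u$ is nilpotent and commutes with $\phi$. It is inner by Proposition \ref{prop inner}, so $\phi_u$ is an inner automorphism. Hence ${}_\phi A\cong{}_{\phi_s}A$, and we may assume that $\phi$ is diagonalizable.

Let $\bar\xi$ be a nilpotent element of the Lie algebra of the algebraic group $\Out(A)$. Conjugation by $\phi$ is semisimple on $\Der(A)$. It is trivial on the quotient $\HH^1(A)$, because $\phi$ is central in $\Out(A)$. So $\bar\xi$ lifts to a derivation which commutes with $\phi$. The nilpotent part of this lift is again a derivation commuting with $\phi$. It still lifts $\bar\xi$, since differentials of homomorphisms of algebraic groups preserve Jordan decompositions. Thus $\bar\xi=0$ by Proposition \ref{prop inner}.

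It follows that every nilpotent derivation is inner, and that $\Out^0(A)$ has no unipotent element other than $1$. A connected linear algebraic group with the latter property is a torus \cite[11.5]{Bor91}.
\end{proof}

\section{Coverings and Periodicity}\label{section coverings}

\subsection{Simply Connected Case}
The fundamental group $\pi_1(Q,I)$ of a presentation \cite{MP83} is the quotient of the fundamental group of the graph $Q$ obtained by identifying paths which occur in a common minimal relation.

\begin{lemma}\label{lemma pi1}
Let $A$ be any basic connected algebra. If $\Out(A)$ contains a nontrivial torus, then $\Hom(\pi_1(Q,I),\Z)\neq0$ for some admissible presentation $A\cong\K Q/I$.
\end{lemma}
\begin{proof}
This is standard. There is a one-parameter subgroup $\K^\times\to\Aut(A)$ with nontrivial image in $\Out(A)$, and it defines a $\Z$-grading of $A$. The radical is homogeneous and $A/\rad A$ lies in degree zero. So we can choose the primitive idempotents in degree zero and the arrows homogeneous. Then $I$ is homogeneous, and so is each minimal relation. The degree therefore defines a homomorphism $\pi_1(Q,I)\to\Z$. If it were zero, there would be integers $d_i$ such that every arrow $i\to j$ has degree $d_j-d_i$. The one-parameter subgroup would then be inner.
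\end{proof}

\begin{proof}[Proof of Theorem \ref{THM simply connected}]
Assume i). By Theorem \ref{thm torus body} and Lemma \ref{lemma pi1}, $\Out^0(A)$ is trivial. So $\Out(A)$ is finite and $\HH^1(A)=0$. A power of $\phi$ is inner, and the corresponding tensor power of \eqref{eq tfcy} gives ii). The converse is clear.

Condition iii) says that $A\ltimes DA$ is twisted periodic \cite[Theorem 1.4]{GSS03}. By \cite[Theorems 1.3 and 1.4]{CDIM}, the trivial extension is periodic if and only if ii) holds, and twisted periodic if and only if i) holds.
\end{proof}

\begin{corollary}
Every simply connected $n$-representation finite algebra over $\K$ is fractionally Calabi--Yau, and its trivial extension is periodic.
\end{corollary}

\subsection{General Case}
By Theorem \ref{thm torus body} there is a torus $T\subset\Aut(A)$ which maps onto $\Out^0(A)$ with finite kernel. Its dimension is $r=\dim\HH^1(A)$, and its weight spaces give a $\Z^r$-grading of $A$. After replacing \eqref{eq tfcy} by a tensor power and changing $\phi$ by an inner automorphism, we may assume that $\phi\in T$.

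The bimodule $\Omega=H_m\bigl((DA)^{\Lot\ell}\bigr)$ is graded, and so is the space $\Hom_{A^e}({}_\phi A,\Omega)$. This space is one-dimensional by Theorem \ref{thm centre body}. Hence the generator $\gamma$ of $\Omega$ is homogeneous, say of degree $\mathbf a\in\Z^r$.

\begin{proposition}\label{prop weights}
We have $\mathbf a=0$, and $T$ acts trivially on $\HH_*(A,DA)$.
\end{proposition}
\begin{proof}
Choose a graded model in which $\HH_*(A_R,DA_R)$ is free. Let $\chi$ be a weight of $\HH_*(A,DA)$ and let $p$ be large. Each $t\in T(k)$ is an automorphism of the pair $(A_k,DA_k)$. By Proposition \ref{prop degeneration}, it has the eigenvalue $\chi(t)$ on $V(DA_k)$. By Proposition \ref{prop cartier}, it has the eigenvalue $\chi(t)^p$ on the Tate cohomology of $\Cyc(A_k,DA_k)$, and hence on the homology of this complex. This holds for all $t$ and $T$ is irreducible. So $p\chi$ is one of the finitely many weights of that homology.

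By \eqref{eq power}, all these weights lie at bounded distance from $\lfloor p/\ell\rfloor\mathbf a$. Letting $p$ grow, we get $\ell\chi=\mathbf a$. The weight $\chi=0$ occurs in $\HH_0(A,DA)=DZ(A)$. Thus $\mathbf a=0$, and then every weight $\chi$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM covering}]
The Serre functor of $D^b(\modd^{\Z^r}A)$ is $\nu=-\Lot_ADA$. As $\mathbf a=0$, the isomorphism \eqref{eq tfcy} holds for graded bimodules. For a graded module $U$, the map
\begin{align*}
U\longrightarrow U\otimes_A{}_\phi A,\qquad v\longmapsto\chi(\phi)^{-1}\,v\otimes\gamma\qquad(v\in U_\chi)
\end{align*}
is a natural isomorphism of graded modules. Hence $\nu^\ell\cong[m]$. The last assertion follows from Proposition \ref{prop weights} and \eqref{eq duality}, because $T$ maps onto $\Out^0(A)$.
\end{proof}

\section{Final Remarks \& Examples}\label{section examples}

\begin{remark}\label{rem left}
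In the notation of Section \ref{section coverings}, $A$ is fractionally Calabi--Yau if and only if the point $\phi\in T$ has finite order. We have proved this only when $T$ is trivial, and we make no claim that $T$ is always trivial. Lemma \ref{lemma untwist} rests on the fact that multiplication by $p$ on the additive group is zero in characteristic $p$. On a torus the $p$-th power map is the Frobenius, so torsion of length $p$ gives no contradiction.
\end{remark}

\begin{remark}
By \cite{CIM26}, the algebras of Theorem \ref{THM torus} are exactly the connected algebras which occur as stable higher Auslander algebras of $n$-representation finite algebras. So our results also constrain these, and they are obstructions to the gluing construction. If a connected algebra has a nonzero nilpotent central element, or a nilpotent derivation which is not inner, then none of its replicated algebras $A^{(i)}$ with $i\geq1$ is higher Auslander.
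\end{remark}

\begin{example}
The obstruction is not visible in the Grothendieck group. Let $Q$ have vertices $0,1,2,3,4,\omega$, arrows $0\to i\to\omega$ for $1\leq i\leq4$, and one more arrow $\alpha\colon0\to\omega$. Let $A$ be obtained by identifying the four paths of length two, and call their common value $\beta$. Then $A$ has the same Cartan matrix as the canonical algebras of type $(2,2,2,2)$, so its Coxeter matrix has order two. The derivation which sends $\alpha$ to $\beta$ and kills the idempotents and all other arrows is nilpotent. It is not inner, since an inner derivation which kills the idempotents rescales each arrow. Hence $A$ is not twisted fractionally Calabi--Yau.
\end{example}

\begin{example}
Finite global dimension is needed. Let $A=\K\oplus\K^2\oplus\K$ be the graded Frobenius algebra whose multiplication $\K^2\times\K^2\to\K$ has the matrix
\begin{align*}
\begin{pmatrix}1&1\\-1&0\end{pmatrix}.
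\end{align*}
Then \eqref{eq tfcy} holds with $\ell=1$ and $m=0$. The twist acts on $\rad A/\rad^2A$ by a Jordan block of size two, whereas inner automorphisms act trivially there. So the twist cannot be chosen diagonalizable.
\end{example}

\begin{example}
The results do not extend to all $n$-hereditary algebras, or to all higher Auslander algebras. The Kronecker algebra has outer automorphism group $\mathrm{PGL}_2(\K)$. The Auslander algebra of $\K[t]/(t^2)$ has centre $\K[t]/(t^2)$.
\end{example}

\end{document}
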